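\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\logic}[1]{\mathtt{#1}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\lat}[1]{\mathbf{#1}}
\newcommand{\sm}{\smallsetminus}

\title{Blok-Esakia Theorems via Polynomial Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Blok-Esakia isomorphism is given in both directions by polynomial-time translations of formulae and rules. Our theorem applies whenever the modal operators take open values and have a continuity property which we call tameness. It covers superintuitionistic and bi-superintuitionistic rule systems, rule systems above $\logic{KM}$, and their expansions by arbitrary connectives. As a consequence, every superintuitionistic or bi-superintuitionistic logic is polynomial-time equivalent to its least and greatest companions. We then show that neither hypothesis can be dropped, thereby solving two open problems. The lattice of Heyting-Lewis logics is not isomorphic to the lattice of extensions of any bimodal companion of the least such logic, and some finitely axiomatizable extension of $\logic{MIPC}$ has no modal companion. We also prove that the lattices of extensions of $\logic{MIPC}$ and $\logic{MGrz}$ are not isomorphic.
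\end{abstract}

\maketitle

\section*{Introduction}

The G\"odel translation embeds each superintuitionistic logic $\logic L$ into a family of normal extensions of $\logic{S4}$, its \emph{modal companions}. This family has a least member $\tau\logic L$ and a greatest member $\sigma\logic L$. Blok \cite{Blok76} and Esakia \cite{Esakia76} proved that $\sigma$ is an isomorphism onto the lattice of normal extensions of $\logic{Grz}$. Je\v r\'abek \cite{Jerabek} extended this to rule systems, and Stronkowski \cite{Stronkowski} recovered the extension from Blok's argument. Analogues for logics are due to Kuznetsov and Muravitsky \cite{KM} for $\logic{KM}$ and $\logic{GL}$, to Wolter \cite{Wolter} for bi-intuitionistic and tense logics, and to Wolter and Zakharyaschev \cite{WZ97,WZ99} for intuitionistic modal logics.

Our starting point is the \emph{general Blok-Esakia theorem} of N.~Bezhanishvili and Cleani \cite{BCl}. Using stable canonical rules, they obtained the isomorphism for rule systems over each of the pairs $(\logic{IPC},\logic{Grz})$, $(\logic{biIPC},\logic{Grz.t})$ and $(\logic{KM},\logic{GL})$. Liao \cite{Liao} carried their method over to intuitionistic modal rule systems. An abstract account of such theorems was given by Almeida \cite{Almeida}.

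These results leave two issues unresolved. The first is quantitative. Over $\logic{Grz}$, every modal axiom can be traded for an intuitionistic one. Canonical formulae \cite{Zakharyaschev} and stable canonical rules make the trade effective, but they do so by listing finite refutation patterns, which gives no polynomial bound. Polynomial translations are known for the single pair $\logic{S4}$, $\logic{IPC}$ \cite{Fernandez,GoreThomson}. We know of none that works for all extensions.

The second issue is the scope of the theorem. A Blok-Esakia theorem for Heyting-Lewis logic was withdrawn after Liao found an error in its proof, and its status is posed as an open problem in \cite{GLP} and in \cite[Sec.~6]{BCl}. For the monadic calculus $\logic{MIPC}$, G.~Bezhanishvili and Carai proved that $\sigma$ is not an isomorphism \cite{BCa}. They left open whether every extension of $\logic{MIPC}$ has a companion at all \cite[Sec.~3]{BCb}.

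In this paper we address both issues. Our main result, Theorem~\ref{thm:main}, applies to any classical system $\logic M$ whose operators take open values and are \emph{tame}. It gives the Blok-Esakia isomorphism above $\logic M$, together with a polynomial-time map $r\mapsto r^\flat$ such that a rule $r$ belongs to an extension of $\logic M$ exactly when $r^\flat$ belongs to its intuitionistic fragment. The three pairs of \cite{BCl} are special cases, and arbitrary further connectives may be added. To our knowledge, the polynomial bound is new already for formulae over $\logic{Grz}$. We deduce that $\logic L$, $\tau\logic L$ and $\sigma\logic L$ have the same complexity up to polynomial-time reductions.

The two open problems concern exactly the two hypotheses. The Heyting-Lewis operator takes open values but is not tame. We show that here there is no lattice isomorphism of any kind, whichever companion is taken as the base (Theorem~\ref{thm:hl}). The monadic quantifiers do not take open values, and here even the existence of companions fails (Theorem~\ref{thm:nocompanion}).

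Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:maps} constructs the translations. Section~\ref{sec:be} proves the main theorem and its consequences for complexity. Sections~\ref{sec:hl} and~\ref{sec:monadic} treat Heyting-Lewis and monadic logics, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Background on modal logic and universal algebra can be found in \cite{CZ,BS}.

\subsection{Rule Systems}

All our algebras have a finite signature and a Heyting reduct. A \emph{rule} is a pair $\Gamma/\Delta$ of finite sets of formulae. An algebra \emph{validates} it if every valuation sending all of $\Gamma$ to $1$ sends some member of $\Delta$ to $1$. We identify a formula $\varphi$ with the rule $\varnothing/\{\varphi\}$.

A \emph{rule system} is the set $\op{ThR}(\class K)$ of rules valid in some class $\class K$. For the signatures of \cite{BCl} this agrees with the syntactic definition. We write $\op{Alg}(\logic S)$ for the class of algebras validating $\logic S$, called \emph{$\logic S$-algebras}. The maps $\op{ThR}$ and $\op{Alg}$ are mutually inverse dual isomorphisms between universal classes and rule systems. \emph{Logics} are the rule systems that correspond to varieties. The least rule system containing $\logic S$ and $\Xi$ is $\logic S\oplus\Xi$. The lattice of rule systems above $\logic S$ is denoted by $\lat{Ext}(\logic S)$ in intuitionistic signatures and by $\lat{NExt}(\logic S)$ in classical ones.

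We write $\op{Uni}(\class K)$ and $\op{Var}(\class K)$ for the universal class and the variety generated by $\class K$. A variety is \emph{prime} in a lattice of varieties if it is completely join prime there. We use J\'onsson's lemma in this form: if $\alg A$ is finite, every subdirectly irreducible member of $\op{Var}(\alg A)$ lies in $\op{HS}(\alg A)$.

The \emph{size} of a formula or rule is the number of its distinct subformulae, and algorithms represent formulae as circuits. Theorem~\ref{thm:complexity} also covers formulae written out as strings.

\subsection{Signatures and Algebras}

An element $a$ of an $\logic{S4}$-algebra is \emph{open} if $\square a=a$. Fix finite sets $I,J$ and a finite set $G$ of connectives of arbitrary arities.

\begin{definition}\label{def:classical}
A \emph{classical algebra} is an $\logic{S4}$-algebra with further operations $\square_i$ $(i\in I)$, $\lozenge_j$ $(j\in J)$ and $g\in G$, all taking only open values, such that:
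\begin{enumerate}
\item each $\square_i$ preserves finite meets, and each $\lozenge_j$ preserves finite joins;
\item $g(a_1,\dots,a_n)=g(\square a_1,\dots,\square a_n)$ for each $g\in G$.
\end{enumerate}
We call $\square$, the $\square_i$ and the $\lozenge_j$ the \emph{operators}. A rule system is \emph{classical} if all its algebras are.
\end{definition}

The matching \emph{intuitionistic signature} consists of the Heyting connectives, binary connectives $\to_i$ and $\leftarrow_j$, and the members of $G$. The open elements of a classical algebra $\alg A$ form an algebra $\rho\alg A$ in this signature. Its lattice operations and the $g\in G$ are inherited from $\alg A$, and
\[
a\to b:=\square(\neg a\lor b),\qquad a\to_i b:=\square_i(\neg a\lor b),\qquad a\leftarrow_j b:=\lozenge_j(a\land\neg b).
\]

The three settings of \cite{BCl} have this form, with $G=\varnothing$. For $\logic{Grz}$, take $I=J=\varnothing$. For the tense logic $\logic{S4.t}$, take a single $\lozenge_j$, the left adjoint $\blacklozenge$ of $\square$. Then $\leftarrow_j$ is coimplication, and $\logic{Grz.t}$ is obtained by adding the Grzegorczyk axiom for both $\square$ and $\blacksquare:=\neg\blacklozenge\neg$. For $\logic{GL}$, let $\square_1$ be the provability operator and put $\square a:=a\land\square_1a$. Then $\to_1$ is interdefinable with the modality $\boxtimes$ of $\logic{KM}$, by $\boxtimes a=1\to_1a$ and $a\to_1b=\boxtimes(a\to b)$.

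We use the following standard facts \cite{Esakia19,Wolter,KM}; see also \cite[Sec.~2]{BCl}. Up to isomorphism, the algebras $\rho\alg A$ with $\alg A$ a $\logic{Grz}$-, $\logic{Grz.t}$- or $\logic{GL}$-algebra are exactly the Heyting, bi-Heyting or $\logic{KM}$-algebras, respectively. An $\logic{S4}$-algebra (resp.\ $\logic{S4.t}$-algebra) generated by its open elements validates $\logic{Grz}$ (resp.\ $\logic{Grz.t}$).

\section{Mappings and Translations}\label{sec:maps}

The \emph{G\"odel translation} $T$ sends a variable $p$ to $\square p$ and interprets each intuitionistic connective by its definition in $\rho\alg A$. It acts on rules formula by formula, and
\[
\alg A\models T(r)\iff\rho\alg A\models r.
\]
The \emph{fragment} of a classical rule system $\logic M$ is $\rho\logic M:=\{r:T(r)\in\logic M\}$, and $\logic M$ is a \emph{companion} of $\rho\logic M$.

\subsection{Translations}

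Passing to conjunctive normal form under each box would invert $T$ on a large class of formulae, at exponential cost. We avoid this cost by using Berkowitz's treatment of slice functions \cite{Berkowitz}. A \emph{lattice formula} is one built with $\land,\lor,\bot,\top$.

\begin{lemma}\label{lem:slice}
Given a Boolean formula $\chi(p_1,\dots,p_t)$, one can compute in polynomial time lattice formulae $\alpha_\ell,\beta_\ell$ such that $\chi$ is classically equivalent to $\bigwedge_{\ell=0}^t(\neg\alpha_\ell\lor\beta_\ell)$.
\end{lemma}

\begin{proof}
Let $\theta_\ell$ say that at least $\ell$ of the variables are true, and let $\theta^k_\ell$ say the same of the variables other than $p_k$. The recursion
\[
\theta_\ell(p_1,\dots,p_n)=\theta_\ell(p_1,\dots,p_{n-1})\lor\bigl(p_n\land\theta_{\ell-1}(p_1,\dots,p_{n-1})\bigr)
\]
gives lattice formulae of size $O(t^2)$ for these. When exactly $\ell$ variables are true, $\neg p_k$ and $\theta^k_\ell$ have the same value. Push all negations in $\chi$ to the variables, and replace each $\neg p_k$ by $\theta_\ell^k$. The resulting lattice formula $\chi_\ell$ agrees with $\chi$ whenever exactly $\ell$ variables are true. Take $\alpha_\ell:=\theta_\ell$ and $\beta_\ell:=\theta_{\ell+1}\lor\chi_\ell$.
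\end{proof}

A classical formula is \emph{modal} if its main connective is an operator or a member of $G$. It is \emph{guarded} if every occurrence of a variable in it is immediately preceded by $\square$.

\begin{lemma}\label{lem:guarded}
Given a guarded formula $\varphi$, one can compute in polynomial time an intuitionistic formula $\varphi^\circ$ such that $T(\varphi^\circ)=\square\varphi$ holds in all classical algebras.
\end{lemma}

\begin{proof}
For the modal subformulae $\psi$ of $\square\varphi$, in order of increasing size, we define $\psi^*$ with $T(\psi^*)=\psi$. Put $(\square p)^*:=p$. In every other case, each argument $\chi$ of $\psi$ is a Boolean combination of modal formulae $\psi_k$ already treated. Apply Lemma~\ref{lem:slice} to this combination and to its negation, and substitute the $\psi_k^*$ for the variables. This gives intuitionistic formulae with
\[
\chi=\bigwedge_\ell\bigl(\neg T(\alpha_\ell)\lor T(\beta_\ell)\bigr)=\bigvee_\ell\bigl(T(\alpha'_\ell)\land\neg T(\beta'_\ell)\bigr).
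\]
By Definition~\ref{def:classical} we may put
\begin{align*}
(\square\chi)^*&:=\textstyle\bigwedge_\ell(\alpha_\ell\to\beta_\ell), &(\square_i\chi)^*&:=\textstyle\bigwedge_\ell(\alpha_\ell\to_i\beta_\ell),\\
(\lozenge_j\chi)^*&:=\textstyle\bigvee_\ell(\alpha'_\ell\leftarrow_j\beta'_\ell), & g(\chi_1,\dots,\chi_n)^*&:=g((\square\chi_1)^*,\dots,(\square\chi_n)^*).
\end{align*}
Each step adds polynomially many subformulae. Let $\varphi^\circ:=(\square\varphi)^*$.
\end{proof}

\begin{definition}
For $t\in\omega$, let $s_t$ be the substitution
\[
p\mapsto\bigwedge_{\ell=0}^t(\neg\square p_\ell\lor\square p'_\ell),
\]
where the $p_\ell,p_\ell'$ are new variables attached to $p$. For a classical rule $r$, let $r_t$ be the intuitionistic rule obtained by replacing each formula $\varphi$ of $r$ with $(s_t\varphi)^\circ$.
\end{definition}

Since $a=1$ iff $\square a=1$, every classical algebra $\alg A$ satisfies
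\begin{equation}\label{eq:rt}
\alg A\models s_t(r)\iff\alg A\models T(r_t)\iff\rho\alg A\models r_t.
\end{equation}
By Lemma~\ref{lem:slice}, every Boolean combination of at most $t$ open elements is a possible value of $s_t(p)$. Note also that $s_t(r)$ is valid wherever $s_{t+1}(r)$ is.

\subsection{Mappings on Algebras}

An element of a classical algebra $\alg A$ is \emph{skeletal} if it is a Boolean combination of open elements. The skeletal elements form a subalgebra $\sigma\rho\alg A$, because all non-Boolean operations take open values. We call $\alg A$ \emph{skeletal} if $\alg A=\sigma\rho\alg A$.

\begin{lemma}\label{lem:skeleton}
Let $\alg A$ be a classical algebra, $\class K$ a class of such algebras, and $\logic M$ a classical rule system.
\begin{enumerate}
\item Every subalgebra $\alg H$ of $\rho\alg A$ is $\rho\alg B$ for a skeletal subalgebra $\alg B$ of $\alg A$.
\item Up to isomorphism, $\op{Alg}(\rho\logic M)=\{\rho\alg B:\alg B\in\op{Alg}(\logic M)\}$.
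\item $\sigma\rho\alg A\models r$ iff $\rho\alg A\models r_t$ for all $t$.
\item If $\alg A$ is skeletal, then $\alg A\in\op{Var}(\class K)$ iff $\rho\alg A\in\op{Var}(\rho\class K)$. The same holds for $\op{Uni}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be the Boolean subalgebra generated by $H$. A non-Boolean operation applied to elements of $B$ yields the value of a guarded modal formula under a valuation in $H$. By Lemma~\ref{lem:guarded}, this value lies in $H$. So $B$ is a subalgebra, and its open elements are those of $H$.

(2) The class on the right is closed under subalgebras by (1), and $\rho$ commutes with ultraproducts. Hence it is a universal class, and the rules valid in it are those of $\rho\logic M$.

(3) The values of $s_t(p)$ are skeletal, and finitely many skeletal elements are all such values once $t$ is large. Now apply \eqref{eq:rt}.

(4) The left-to-right implication follows by applying $T$. Conversely, let a formula (resp.\ rule) $r$ be valid in $\class K$. Then so is each $s_t(r)$. Hence each $r_t$ is valid in $\rho\class K$, and therefore in $\rho\alg A$. By (3), $\alg A\models r$.
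\end{proof}

\section{Blok-Esakia Theorems}\label{sec:be}

\subsection{Tame Operators}

\begin{definition}
An operator $f$ of a classical algebra is \emph{tame} if for every element $a$ there are skeletal elements $k\leq a\leq u$ with $f(k)=f(u)$. A classical rule system is \emph{tame} if all operators are tame in all its algebras.
\end{definition}

Operators are monotone, so $f$ is then constant on the interval $[k,u]$. Nothing is required of the connectives in $G$.

\begin{proposition}\label{prop:tame}
Let $\alg A$ be a classical algebra in which $\square$ satisfies the Grzegorczyk axiom. Then $\square$ is tame, and so is every $\square_i$ satisfying $\square_i\square a=\square_ia$. Moreover, $\logic{Grz}$, $\logic{Grz.t}$ and $\logic{GL}$ are tame.
\end{proposition}

\begin{proof}
In this proof $\to$ is Boolean implication. Put $k:=\square a$ and $u:=\square(a\to\square a)\to\square a$. These elements are skeletal, and $k\leq a\leq u$. The Grzegorczyk axiom gives
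\[
\square u\leq\square(\square(a\to\square a)\to a)\leq a,
\]
so $\square u=\square a=\square k$. If $\square_i\square=\square_i$, it follows that $\square_iu=\square_ik$. This covers $\logic{Grz}$. It also covers $\logic{GL}$, where $\square$ is well known to satisfy the Grzegorczyk axiom and $\square_1\square=\square_1$ holds by transitivity.

In a $\logic{Grz.t}$-algebra, the fixed points of $\blacksquare$ are the complements of the open elements. Hence the same argument gives skeletal $k\leq\neg a\leq u$ with $\blacksquare k=\blacksquare u$. Then $\neg u\leq a\leq\neg k$ and $\blacklozenge\neg u=\blacklozenge\neg k$.
\end{proof}

If $\logic M$ is tame, there is a constant $c$ such that $k$ and $u$ can always be chosen in a Boolean subalgebra generated by $c$ open elements. Indeed, for fixed $c$ this is a first-order condition, so otherwise an ultraproduct of counterexamples would be an $\logic M$-algebra with an operator that is not tame.

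Let $S$ be a finite Boolean subalgebra of $\alg A$. Choosing an ultrafilter $U_z\ni z$ of $\alg A$ for each atom $z$ of $S$, we obtain a Boolean retraction
\begin{equation}\label{eq:retraction}
h:A\to S,\qquad h(a):=\bigvee\{z:a\in U_z\}.
\end{equation}
For a rule $r$, let $\Theta_r$ consist of the formulae $\chi$ and $\square\chi$, where $\chi$ is a subformula of $r$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\logic M$ be tame, with constant $c$. Let $r$ be a rule of size $n$, and put $t:=2n(c+1)$. Then an $\logic M$-algebra validates $r$ iff it validates $s_t(r)$.
\end{lemma}

\begin{proof}
Validity is preserved by substitution. Conversely, let $V$ refute $r=\Gamma/\Delta$ in an $\logic M$-algebra $\alg A$. Collect the values of the modal formulae in $\Theta_r$. For each $f\chi\in\Theta_r$ with $f$ an operator, add $c$ open elements generating witnesses $k\leq V(\chi)\leq u$ to the tameness of $f$. We obtain at most $t$ open elements. Let $S$ be the Boolean subalgebra they generate, and let $h:A\to S$ be a Boolean retraction.

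For $f\chi\in\Theta_r$ as above, $h$ fixes $k$ and $u$, so $k\leq hV(\chi)\leq u$. Therefore
\begin{equation}\label{eq:commute}
f(hV(\chi))=f(V(\chi))=hV(f\chi).
\end{equation}
If $g(\chi_1,\dots,\chi_m)\in\Theta_r$, then each $\square\chi_\ell$ lies in $\Theta_r$, so $\square hV(\chi_\ell)=\square V(\chi_\ell)$ by \eqref{eq:commute}. As $g$ depends only on the interiors of its arguments,
\[
g(hV(\chi_1),\dots,hV(\chi_m))=V(g(\chi_1,\dots,\chi_m))=hV(g(\chi_1,\dots,\chi_m)).
\]
Thus the valuation $V'(p):=hV(p)$ agrees with $hV$ on $\Theta_r$. It sends each $\gamma\in\Gamma$ to $h(1)=1$. For $\delta\in\Delta$, \eqref{eq:commute} gives $\square V'(\delta)=\square V(\delta)\neq1$. So $V'$ refutes $r$. Each $V'(p)$ lies in $S$ and is therefore a value of $s_t(p)$. Hence $\alg A$ refutes $s_t(r)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:main} strengthens Blok's lemma \cite{Blok76,Stronkowski} and the main lemma of \cite{BCl}, by which $\alg A$ and $\sigma\rho\alg A$ validate the same rules. Replacing a valuation by a skeletal one is Blok's idea, and the complement of the element $u$ in Proposition~\ref{prop:tame} is Esakia's set of passive points of $\neg a$ \cite{Esakia19}. What we add is that a single retraction treats all variables at once, using linearly many open elements.
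\end{remark}

\subsection{Main Results}

Fix a classical rule system $\logic M$. For $\logic L\in\lat{Ext}(\rho\logic M)$, put $\sigma\logic L:=\logic M\oplus T[\logic L]$. We first determine exactly when the Blok-Esakia theorem holds above $\logic M$.

\begin{proposition}\label{prop:criterion}
We always have $\rho\sigma\logic L=\logic L$. The following are equivalent.
\begin{enumerate}
\item $\rho:\lat{NExt}(\logic M)\to\lat{Ext}(\rho\logic M)$ is a lattice isomorphism.
\item Every $\logic M$-algebra $\alg A$ belongs to $\op{Uni}(\sigma\rho\alg A)$.
\item For every rule $r$ there is $t$ such that $r$ and $T(r_t)$ are valid in the same $\logic M$-algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:skeleton}(2), each $\logic L$-algebra is isomorphic to $\rho\alg A$ for an $\logic M$-algebra $\alg A$, and $\alg A$ then validates $\sigma\logic L$. This gives $\rho\sigma\logic L=\logic L$.

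(1)$\Rightarrow$(2). The systems $\op{ThR}(\alg A)$ and $\op{ThR}(\sigma\rho\alg A)$ extend $\logic M$ and have the same fragment, so they coincide.

(2)$\Rightarrow$(3). By Lemma~\ref{lem:skeleton}(3) and \eqref{eq:rt}, an $\logic M$-algebra validating all the $s_t(r)$ validates $r$. By compactness, one $t$ suffices.

(3)$\Rightarrow$(1). For $\logic N\supseteq\logic M$ we have $r\in\logic N$ iff $r_t\in\rho\logic N$. So the monotone surjection $\rho$ also reflects inclusion.
\end{proof}

\begin{theorem}[Polynomial Blok-Esakia theorem]\label{thm:main}
Let $\logic M$ be a tame classical rule system. Then $\sigma$ and $\rho$ are mutually inverse complete lattice isomorphisms between $\lat{Ext}(\rho\logic M)$ and $\lat{NExt}(\logic M)$. Moreover, there is a polynomial-time map $r\mapsto r^\flat$, sending formulae to formulae and single-conclusion rules to single-conclusion rules, with the following properties.
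\begin{enumerate}
\item For every $\logic N\in\lat{NExt}(\logic M)$, we have $r\in\logic N$ iff $r^\flat\in\rho\logic N$.
\item $\sigma(\rho\logic M\oplus\Xi)=\logic M\oplus T[\Xi]$ and $\rho(\logic M\oplus\Sigma)=\rho\logic M\oplus\Sigma^\flat$ for all sets $\Xi$ of intuitionistic rules and $\Sigma$ of classical rules.
\item For every $\logic L\in\lat{Ext}(\rho\logic M)$, the greatest companion of $\logic L$ is $\sigma\logic L$.
\end{enumerate}
In particular, if $\logic M$ and $\rho\logic M$ are logics, the isomorphisms restrict to the lattices of logics.
\end{theorem}

\begin{proof}
Put $r^\flat:=r_t$, with $t$ as in Lemma~\ref{lem:main}. This is computable in polynomial time by Lemma~\ref{lem:guarded}. By Lemma~\ref{lem:main} and \eqref{eq:rt}, the rules $r$ and $T(r^\flat)$ are valid in the same $\logic M$-algebras. This gives (1), and Proposition~\ref{prop:criterion} gives the isomorphisms.

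An $\logic M$-algebra $\alg A$ validates $\sigma(\rho\logic M\oplus\Xi)$ iff $\rho\alg A\models\Xi$, which is the first identity in (2). The second follows, since
\[
\logic M\oplus\Sigma=\logic M\oplus T[\Sigma^\flat]=\sigma(\rho\logic M\oplus\Sigma^\flat).
\]
For (3), let $\logic N$ be any companion of $\logic L$ and let $r\in\logic N$. Then $s_t(r)\in\logic N$, so $r^\flat\in\logic L$ by \eqref{eq:rt}, and $r\in\sigma\logic L$ by (1).
\end{proof}

\begin{corollary}\label{cor:cases}
Theorem~\ref{thm:main} applies to the pairs $(\logic{IPC},\logic{Grz})$, $(\logic{biIPC},\logic{Grz.t})$ and $(\logic{KM},\logic{GL})$. It also applies to these pairs with any finite set $G$ of connectives added, subject on the intuitionistic side only to replacement of equivalents.
\end{corollary}

\begin{proof}
Tameness holds by Proposition~\ref{prop:tame} and does not involve $G$. Any operation $g$ on $\rho\alg A$ extends to $\alg A$ by the identity in Definition~\ref{def:classical}(2), so the fragment imposes no condition on $G$.
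\end{proof}

The first sentence of Corollary~\ref{cor:cases} contains the general Blok-Esakia theorem of \cite{BCl}. The second provides, for rule systems and connectives of any arity, isomorphisms of the kind found for modal logics in \cite{WZ97,WZ99}. Such an extension to rule systems was anticipated in \cite[Sec.~6]{BCl}. Normal boxes with $\square_i\square=\square_i$, as in \cite{WZ97,Liao}, are covered by Proposition~\ref{prop:tame}.

\subsection{Complexity of Companions}

For a superintuitionistic or bi-superintuitionistic rule system $\logic L$, the least companion $\tau\logic L$ is $\logic{S4}\oplus T[\logic L]$ or $\logic{S4.t}\oplus T[\logic L]$, respectively. We reduce it to $\sigma\logic L$ by a quantitative form of the familiar expansion of points into clusters \cite{Zakharyaschev}, \cite[Sec.~5]{BCl}.

\begin{lemma}\label{lem:sharp}
There is a polynomial-time map $r\mapsto r^\sharp$, sending formulae to formulae, such that $r\in\tau\logic L$ iff $r^\sharp\in\sigma\logic L$, for every such $\logic L$.
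\end{lemma}

\begin{proof}
We treat the tense case; for the other, omit $\blacklozenge$. We may assume that $r$ contains a formula. Let $K$ be the set of modal formulae in $\Theta_r$. For an $\logic{S4.t}$-algebra $\alg A$, let $\alg A^{[K]}$ be the Boolean power $A^K$, where $\square\bar a$ and $\blacklozenge\bar a$ are the constant tuples with values $\square\bigwedge_m a_m$ and $\blacklozenge\bigvee_m a_m$. This is an $\logic{S4.t}$-algebra, and $\rho\alg A^{[K]}\cong\rho\alg A$.

For $m\in K$ define $\varphi^m$ as follows. The $p^m$ are distinct variables, the map commutes with the Boolean connectives, and
\[
(\square\chi)^m:=\square\textstyle\bigwedge_{m'}\chi^{m'},\qquad(\blacklozenge\chi)^m:=\blacklozenge\bigvee_{m'}\chi^{m'}.
\]
Replace each formula $\varphi$ of $r$ by $\bigwedge_m\varphi^m$ to get $r^\sharp$. Then $\alg A\models r^\sharp$ iff $\alg A^{[K]}\models r$. If $\alg A$ validates $\sigma\logic L$, then $\alg A^{[K]}$ validates $\tau\logic L$. So $r\in\tau\logic L$ implies $r^\sharp\in\sigma\logic L$.

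Conversely, let $V$ refute $r$ in a $\tau\logic L$-algebra $\alg A$, and let $S$ be the Boolean subalgebra generated by $V[K]$. For each $\psi\in K$ choose a retraction $h_\psi:A\to S$ as in \eqref{eq:retraction}. If $\psi=\square\chi$, let $U_z$ contain $\neg V(\chi)$ whenever $z\not\leq V(\chi)$. If $\psi=\blacklozenge\chi$, let $U_z$ contain $V(\chi)$ whenever $z\land V(\chi)\neq0$. Then $h_\psi V(\chi)\leq V(\chi)$ in the first case, and $h_\psi V(\chi)\geq V(\chi)$ in the second. Since every $h_m$ fixes $V(\psi)$, we get, respectively,
\[
V(\square\chi)\leq\bigwedge_mh_mV(\chi)\leq V(\chi),\qquad V(\chi)\leq\bigvee_mh_mV(\chi)\leq V(\blacklozenge\chi).
\]
Hence $(h_mV)_{m\in K}$ commutes with all connectives on $\Theta_r$, as a map into $(\sigma\rho\alg A)^{[K]}$. As in Lemma~\ref{lem:main}, it refutes $r$. So the $\sigma\logic L$-algebra $\sigma\rho\alg A$ refutes $r^\sharp$.
\end{proof}

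\begin{theorem}\label{thm:complexity}
For every superintuitionistic or bi-superintuitionistic rule system $\logic L$, the sets $\logic L$, $\tau\logic L$ and $\sigma\logic L$ are polynomial-time many-one equivalent. So are $\logic L$ and $\sigma\logic L$ for $\logic L\supseteq\logic{KM}$. The reductions do not depend on $\logic L$ and send formulae to formulae. All of this remains true when formulae are written as strings.
\end{theorem}

\begin{proof}
The reductions are $T$, $\flat$ and $\sharp$, and their composites. Since $T$ is linear on strings, it remains to turn intuitionistic circuits into short strings.

Introduce a variable $x_\psi$ for each subformula $\psi$, with $x_p=p$. Let $\varepsilon$ be the conjunction of the equivalences $x_\psi\leftrightarrow\heartsuit(x_{\chi_1},\dots,x_{\chi_k})$, for $\psi=\heartsuit(\chi_1,\dots,\chi_k)$. For a rule, add $\varepsilon$ as a premise and replace each of its formulae $\varphi$ by $x_\varphi$. For a formula $\varphi$ of size $n$, use $\nu^n(\varepsilon)\to x_\varphi$. Here $\nu(p):=\neg(\top\leftarrow p)$ over $\logic{biIPC}$, and $\nu(p):=p$ over $\logic{IPC}$ and $\logic{KM}$.

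Substituting $\psi$ for $x_\psi$ recovers $\varphi$ from the new formula. Conversely, in each of the three base logics $\nu$ preserves finite conjunctions, $\nu(p)$ implies $p$, and $\nu(p\leftrightarrow q)$ allows $p$ to be replaced by $q$ under any single connective. By induction, $\nu^d(\varepsilon)\to(x_\psi\leftrightarrow\psi)$ is provable whenever $\psi$ has depth at most $d$. So the new formula follows from $\varphi$.
\end{proof}

\section{Heyting-Lewis Logics}\label{sec:hl}

We now keep the requirement of open values and drop tameness. Let $I=\{m\}$ and $J=G=\varnothing$. The classical algebras are then those of the bimodal logic $\logic{S4BHL}$ of \cite{GLP}, and $\to_m$ is strict implication. A \emph{Heyting-Lewis algebra} is a Heyting algebra with an operation $\to_m$ satisfying
\begin{gather*}
(a\to_mb)\land(a\to_mc)=a\to_m(b\land c),\qquad(a\to_mc)\land(b\to_mc)=(a\lor b)\to_mc,\\
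(a\to_mb)\land(b\to_mc)\leq a\to_mc,\qquad a\to_ma=1.
\end{gather*}
The logic of these algebras is $\logic{iA}$ \cite{LV}. In its language, $\square_m\varphi$ abbreviates $\top\to_m\varphi$.

A \emph{frame} $F=(X,\leq,R)$ is a poset with a relation $R$ such that $x\leq y\mathrel Rz$ implies $x\mathrel Rz$. Its subsets form a classical algebra $\sigma F^+$, and its upsets form the algebra $F^+=\rho\sigma F^+$. Every Heyting-Lewis algebra embeds into some $F^+$ \cite[Sec.~3]{GLP}. By Lemma~\ref{lem:skeleton}(1), the Heyting-Lewis algebras are therefore exactly the algebras $\rho\alg A$ with $\alg A$ skeletal. The finite ones are the $F^+$ with $F$ finite. Likewise, the finite classical algebras validating the Grzegorczyk axiom are the $\sigma F^+$ with $F$ finite.

\begin{theorem}\label{thm:hl}
Let $\logic M$ be any normal extension of $\logic{S4BHL}$ that contains $T(\varphi)$ for exactly the theorems $\varphi$ of $\logic{iA}$. Then the lattice of logics above $\logic M$ is not isomorphic to the lattice of logics above $\logic{iA}$.
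\end{theorem}

This applies in particular to $\logic{S4BHL}$ with the Grzegorczyk axiom added. By Lemma~\ref{lem:skeleton}(4), every skeletal algebra validates any such $\logic M$.

\subsection{Failure of the Standard Mapping}

For $n\geq1$, let $F_n$ be the chain $x<z_n<\dots<z_0$ with $R=\{(x,z_n),(x,z_{n-1})\}$.

\begin{proposition}\label{prop:example}
There is an algebra $\alg E\in\op{Uni}\{\sigma F_n^+:n\geq1\}$ with $\alg E\notin\op{Var}(\sigma\rho\alg E)$. Hence $\rho$ is not injective on $\lat{NExt}(\logic M)$ for any classical rule system $\logic M$ valid in all the $\sigma F_n^+$. This includes every companion of $\logic{iA}$.
\end{proposition}

\begin{proof}
Let $W$ consist of a descending chain $z_0>z_1>\cdots$, a cluster $\{y_0,y_1\}$ below it, and a least point $x$. Let $R=\{(x,y_0),(x,y_1)\}$. Let $\alg E$ consist of the sets $a\subseteq W$ such that, for $e=0,1$ and almost all $i\equiv e\pmod 2$, we have $z_i\in a$ iff $y_e\in a$. For such $a$, the set $\square a$ is $W$, $W\sm\{x\}$ or a finite set of points $z_i$, and $\square_ma$ is $W$ or $W\sm\{x\}$. So $\alg E$ is closed under both operators.

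For each $a\in E$ and all large $n$, intersection with $F_n$ commutes with $\square$ and $\square_m$ at $a$. If $a\neq\varnothing$, then $a\cap F_n\neq\varnothing$ for all large $n$. Hence $a\mapsto(a\cap F_n)_n$ embeds $\alg E$ into a nonprincipal ultraproduct of the $\sigma F_n^+$.

No skeletal element separates $y_0$ from $y_1$. So $\sigma\rho\alg E$ validates $\square_mp\lor\square_m\neg p$, while $\alg E$ does not. The remaining claims follow from Proposition~\ref{prop:criterion} and Lemma~\ref{lem:skeleton}(4).
\end{proof}

The frames $F_n$ validate linearity, the strength axiom $p\to\square_mp$ and L\"ob's axiom, so adding these does not restore the theorem. By Corollary~\ref{cor:cases}, the theorem does hold if strict implication is kept as a binary connective on the classical side.

\subsection{Nonexistence of an Isomorphism}

Fix $\logic M$ as in Theorem~\ref{thm:hl}. Let $\Lambda_1$ and $\Lambda_2$ be the lattices of subvarieties of $\op{Alg}(\logic{iA})$ and $\op{Alg}(\logic M)$. We control isomorphisms through their action on prime varieties. Compare Kracht's work on automorphisms of lattices of modal logics \cite{Kracht}.

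Let $P$ be the set of finite frames, up to isomorphism, in which $R$ has no cycles and all points are reachable from one \emph{root} along $\leq$ and $R$. In such a frame ${<}\cup R$ has no cycles either. For $D\subseteq P$, put
\[
\class V_1(D):=\op{Var}\{F^+:F\in D\},\qquad\class V_2(D):=\op{Var}\{\sigma F^+:F\in D\}.
\]
Write $F'\preceq F$ if $\class V_1(F')\subseteq\class V_1(F)$. By Lemma~\ref{lem:skeleton}(4), this is equivalent to $\class V_2(F')\subseteq\class V_2(F)$. By J\'onsson's lemma, it holds iff $F'$ is a bounded morphic image of a generated subframe of $F$. So $\preceq$ is a well-founded partial order.

A locally finite variety is generated by its finite members, and a frame has the same logic as the class of its rooted generated subframes. This gives the following observation.
\begin{itemize}
\item[$(*)$] A locally finite variety validating some $\square_m^d\bot$ has the form $\class V_1(D)$ if it consists of Heyting-Lewis algebras. It has the form $\class V_2(D)$ if it consists of classical algebras validating the Grzegorczyk axiom.
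\end{itemize}

\begin{lemma}\label{lem:primes}
The primes of $\Lambda_1$ are exactly the $\class V_1(F)$ with $F\in P$. Each $\class V_2(F)$ is prime in $\Lambda_2$, and the primes below it are the $\class V_2(F')$ with $F'\preceq F$.
\end{lemma}

\begin{proof}
We use Jankov formulae, as Blok did for cycle-free modal frames \cite{Blok78}. Let $F\in P$ validate $\square_m^d\bot$, where $d\geq1$. Let $\delta$ be the conjunction of the equivalences describing the operation tables of $\sigma F^+$ in variables $p_a$. Let $b$ be the complement of the root, and put
\[
\chi_F:=\Bigl(\square_m^d\bot\land\bigwedge_{i<d}\square_m^i\square\delta\Bigr)\to p_b.
\]
Clearly $\sigma F^+$ refutes $\chi_F$. Suppose a valuation $V$ refutes $\chi_F$ in a classical algebra. The value $e$ of the antecedent satisfies $e\leq\square e\land\square_me$, so it generates a congruence filter. Modulo this filter, $a\mapsto V(p_a)$ is a homomorphism that does not send $b$ to $1$. It is injective, since $b$ lies in every nontrivial congruence filter of $\sigma F^+$.

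Thus a variety of classical algebras contains $\sigma F^+$ iff it refutes $\chi_F$, which makes $\class V_2(F)$ prime. Every member of $\Lambda_1$ has the form $\rho\class K$, so $\class V_1(F)$ is prime by Lemma~\ref{lem:skeleton}(4). By $(*)$, every prime below $\class V_i(F)$ is some $\class V_i(F')$.

It remains to show that $\class V_1(P)=\op{Alg}(\logic{iA})$. Let $\varphi$ be refuted in a Heyting-Lewis algebra, and take the finite bounded sublattice generated by the values of its subformulae. Define both implications on this sublattice by rounding their values down. Rounding preserves finite meets, so we get a finite Heyting-Lewis algebra $F^+$ refuting $\varphi$. Let $d$ be the nesting depth of $\to_m$ in $\varphi$. On $F\times\{0,\dots,d\}$, put $(x,i)\leq(y,i)$ when $x\leq y$, and $(x,i)\mathrel R(y,i+1)$ when $x\mathrel Ry$. This frame refutes $\varphi$ at some point $(x,0)$, which generates a member of $P$.
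\end{proof}

\begin{lemma}\label{lem:orbits}
Let $\Phi:\Lambda_1\to\Lambda_2$ be an isomorphism. Then there is an automorphism $\pi$ of $(P,\preceq)$, all of whose orbits are finite, such that $\Phi\class V_1(D)=\class V_2(\pi D)$ for all $D\subseteq P$.
\end{lemma}

\begin{proof}
Let $P_h$ be the set of those $F\in P$ with at most $h$ frames $F'\preceq F$. We claim that $P_h$ is finite. The points on a $({<}\cup R)$-path generate subframes of distinct sizes. So paths in a member of $P_h$ have at most $h$ points.

Call two distinct points \emph{twins} if they have the same $<$-successors and the same $R$-successors. Identifying two twins gives a bounded morphic image in $P$ with one point fewer. Starting from $F\in P_h$, fewer than $h$ identifications therefore lead to a member of $P_h$ without twins. There each point is determined by two sets of points of smaller depth, so the number of points is bounded in terms of $h$. This proves the claim.

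By Lemma~\ref{lem:primes}, $\Lambda_1$ has exactly $|P_h|$ primes with at most $h$ primes below them. Hence so does $\Lambda_2$, and these must be the $\class V_2(F)$ with $F\in P_h$. So $\Phi$ induces an automorphism $\pi$ of $P$ that permutes each $P_h$. The identity for arbitrary $D$ follows because $\Phi$ preserves joins.
\end{proof}

Let $\class L$ be the variety of Heyting-Lewis algebras validating $(p\to q)\lor(q\to p)$ and $\square_m\square_m\bot$. Put $D_0:=\{F\in P:F^+\in\class L\}$. This is a downset of $P$ containing every $F_n$.

\begin{lemma}\label{lem:basis}
The variety $\class L$ is locally finite, and $P\sm D_0$ has finitely many minimal elements.
\end{lemma}

\begin{proof}
Let $\alg H\in\class L$ be finitely generated, and put $e:=\square_m0$. Represent $\alg H$ on a frame. The points of $e$ have no $R$-successors, and every $R$-successor lies in $e$. So $a\to_mb$ lies above $e$ and depends only on $a\land e$ and $b\land e$. The image of $\alg H$ under $a\mapsto a\land e$ is thus finitely generated as a Heyting algebra. Heyting algebras validating linearity are locally finite, so this image is finite. Hence $\to_m$ takes finitely many values. It follows that $\alg H$ itself is finitely generated as a Heyting algebra, and so it is finite.

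Let $F$ be minimal in $P\sm D_0$. One of the two axioms fails in a $2$-generated subalgebra of $F^+$. By Lemma~\ref{lem:skeleton}(1), this subalgebra corresponds to a bounded morphic image of $F$. By minimality, $F^+$ is $2$-generated. Removing the root leaves a generated subframe $F'$ whose rooted generated subframes lie in $D_0$. So $(F')^+$ is a $2$-generated member of $\class L$, which bounds the size of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hl}]
Suppose there is an isomorphism $\Phi:\Lambda_1\to\Lambda_2$, and take $\pi$ from Lemma~\ref{lem:orbits}. Some power $\pi^k$ with $k\geq1$ fixes all minimal elements of $P\sm D_0$, so $\pi^kD_0=D_0$. Call $D\subseteq P$ \emph{$i$-complete} if every subvariety of $\class V_i(D)$ has the form $\class V_i(D')$. Applying $\Phi$, we see that if $D$ is $1$-complete, then $\pi D$ is $2$-complete.

Next, every $2$-complete set $D$ is $1$-complete. Indeed, let $\class V\subseteq\class V_1(D)$ be a variety, and let $\class K$ be the class of skeletal $\alg A$ with $\rho\alg A\in\class V$. By Lemma~\ref{lem:skeleton}(4), $\class K\subseteq\class V_2(D)$, so $\op{Var}(\class K)=\class V_2(D')$ for some $D'$. By the same lemma, a skeletal $\alg A$ satisfies
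\[
\rho\alg A\in\class V\iff\alg A\in\class V_2(D')\iff\rho\alg A\in\class V_1(D').
\]
Hence $\class V=\class V_1(D')$.

The set $D_0$ is $1$-complete by Lemma~\ref{lem:basis} and $(*)$. By induction, $\pi D_0,\dots,\pi^kD_0=D_0$ are all $2$-complete. The algebra $\alg E$ of Proposition~\ref{prop:example} lies in $\class V_2(D_0)$, so $\op{Var}(\alg E)$ is generated by skeletal algebras. By Lemma~\ref{lem:skeleton}(4), these all lie in $\op{Var}(\sigma\rho\alg E)$. Thus $\alg E\in\op{Var}(\sigma\rho\alg E)$, a contradiction.
\end{proof}

\section{Monadic Logics}\label{sec:monadic}

Proposition~\ref{prop:criterion} shows that, when operators take open values, every extension of the fragment has a companion. We now show that this can fail otherwise. Our definitions follow \cite{BCa,BCb}.

The logic $\logic{MIPC}$ is that of \emph{monadic Heyting algebras}. These are Heyting algebras $H$ with a Heyting subalgebra $H_0$ such that each $a\in H$ has a greatest element $\forall a$ of $H_0$ below it and a least element $\exists a$ of $H_0$ above it. The logic $\logic{MS4}$ has an $\logic{S4}$ operator $\square$, an $\logic{S5}$ operator $\forall$ with dual $\exists$, and the axiom $\square\forall p\to\forall\square p$. Adding the Grzegorczyk axiom gives $\logic{MGrz}$.

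The open elements of an $\logic{MS4}$-algebra $\alg B$ form a monadic Heyting algebra $\rho\alg B$ with quantifiers $\square\forall$ and $\exists$. The translation $T$ is extended accordingly, so that $\alg B\models T(\varphi)$ iff $\rho\alg B\models\varphi$. A \emph{modal companion} of a logic $\logic L\supseteq\logic{MIPC}$ is a normal extension of $\logic{MS4}$ containing $T(\varphi)$ for exactly the theorems $\varphi$ of $\logic L$.

\subsection{A Logic without Companions}

Take variables $p,q,c,w$, and abbreviate
\[
d:=p\land q,\qquad u_1:=\forall(w\land p\to q),\qquad u_2:=\forall(q\to p\lor w).
\]
With $\land$ and $\lor$ binding more strongly than $\to$, define
\begin{align*}
\theta&:=(p\to\exists c)\land\bigl((d\to c)\land(p\lor q)\to d\bigr),\\
\eta_1&:=(d\to w)\to w,\\
\eta_2&:=w\land p\land\exists(w\land d\land(c\to u_1))\to q,\\
\eta_3&:=\forall(p\to q\lor u_2)\land(d\land u_2\to c)\to w,\\
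\alpha&:=\forall\theta\to(p\to q)\lor(q\to p),\\
\beta&:=\forall(\eta_1\land\eta_2\land\eta_3)\to\alpha.
\end{align*}

\begin{theorem}\label{thm:nocompanion}
The logic $\logic{MIPC}\oplus\beta$ has no modal companion. Moreover, some monadic Heyting algebra is not isomorphic to $\rho\alg B$ for any $\logic{MS4}$-algebra $\alg B$.
\end{theorem}

The theorem is immediate from the next two lemmas. By the first, every normal extension of $\logic{MS4}$ containing $T(\beta)$ contains $T(\alpha)$. By the second, $\alpha\notin\logic{MIPC}\oplus\beta$. In both proofs we use the same letter for a formula and its value.

\begin{lemma}
If $\alg B$ is an $\logic{MS4}$-algebra and $\rho\alg B\models\beta$, then $\rho\alg B\models\alpha$.
\end{lemma}

\begin{proof}
Represent $\alg B$ as an algebra of subsets of a frame, with a preorder $R$ for $\square$ and an equivalence relation $E$ for $\forall$. The values of the universal quantifier of $\rho\alg B$ are closed under both $R$ and $E$. Given open $p,q,c$, put
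\[
k:=(d\sm c)\cap\exists(p\sm q),\qquad w:=\square\neg k.
\]
Note that $k\cap w=\varnothing$. We show that $\eta_1=\eta_2=\eta_3=1$ in $\rho\alg B$. Then $\alpha$ has the same value as $\beta$, namely $1$.

If $x\notin w$, then $x\mathrel Ry$ for some $y\in k\subseteq d\sm w$. So $x\notin d\to w$, which gives $\eta_1=1$.

Suppose $x$ satisfies the antecedent of $\eta_2$ but not $q$. Then $x\notin u_1$, and $x\mathrel Ey$ for some $y\in w\land d\land(c\to u_1)$. Now $y\notin u_1$, so $y\notin c$. Since $x\in p\sm q$, we get $y\in k\cap w$, which is impossible.

Suppose $x$ satisfies the antecedent of $\eta_3$ but not $w$. Choose $y\in k$ and $z\in p\sm q$ with $x\mathrel Ry\mathrel Ez$. Then $z\in\forall(p\to q\lor u_2)$, so $z\in u_2$, and so $y\in u_2$. As $x\in d\land u_2\to c$ and $y\in d$, we get $y\in c$. This contradicts $y\in k$.
\end{proof}

\begin{lemma}
There is a monadic Heyting algebra that validates $\beta$ and refutes $\alpha$.
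\end{lemma}

\begin{proof}
\emph{The algebra.} Let $X$ have points $x_n,y_n,z_n$ of level $n$ for each $n\in\omega$, points $y_\omega,z^0,z^1$ of level $\omega$, and a point $o$ of level $\omega+1$. Give $X$ the least partial order in which every point of level greater than $n$ is below $x_n$, and
\[
z_n<y_n,\qquad o<z^0<y_\omega,\qquad o<z^1<y_\omega.
\]
Regard $y_\omega$, $z^0$ and $z^1$ as the limits of the sequences $(y_n)$, $(z_{2n})$ and $(z_{2n+1})$. Call $Z\subseteq X$ \emph{admissible} if, for each of these sequences, almost all terms belong to $Z$ when the limit does, and only finitely many belong to $Z$ otherwise.

The admissible sets form a Boolean algebra, which is closed under downward closure. Indeed, if $Z$ contains some $x_n$, then ${\downarrow}Z$ is cofinite and contains the three limits. Otherwise ${\downarrow}Z$ adds to $Z$ only the $z$-points below its $y$-points, and possibly $o$. Hence the admissible upsets form a Heyting algebra $H$.

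Let $U_\kappa$ be the set of points of level less than $\kappa$, and let $H_0$ consist of the $U_n$ for $n\in\omega$, together with $U_{\omega+1}$ and $X$. For $U_\kappa\in H_0$, every point outside $U_\kappa$ lies below or at a point of level $\kappa$. So the chain $H_0$ is a Heyting subalgebra. The operation $\exists$ exists because $H_0$ is well ordered. The operation $\forall$ exists because an admissible set containing all the $U_n$ contains $U_{\omega+1}$.

\emph{Refuting $\alpha$.} Let $c=\{x_n:n\in\omega\}$. Let $p$ consist of $c$, all $y$-points, the $z_{2n}$ and $z^0$. Let $q$ consist of $c$, all $y$-points, the $z_{2n+1}$ and $z^1$. Then $\exists c=U_{\omega+1}$ and $d\to c=c$, so $\theta=X$. But $(p\to q)\lor(q\to p)$ fails at $o$.

\emph{Validity of $\beta$.} Suppose a valuation refutes $\beta$. At some point, $\forall\theta$ and all $\forall\eta_i$ hold while $(p\to q)\lor(q\to p)$ fails. This point is $o$, since every other principal upset is a chain. Hence $\theta=\eta_1=\eta_2=\eta_3=X$. The only incomparable points above $o$ are $z^0$ and $z^1$. So $z^e\in p\sm q$ and $z^{1-e}\in q\sm p$ for some $e$, and $o\notin p\cup q$.

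All $x_n$ lie in $d$. As $z^e\in\exists c$, the set $c$ is contained in no $U_n$, so all $x_n$ lie in $c$ as well. Let $Z:=(p\cup q)\sm d$. By $\theta$, every point of $Z$ lies below a point of $d\sm c$. Hence $Z$ consists of $z$-points, and $z_n\in Z$ implies $y_n\in d\sm c$. Every nonempty admissible subset of $Z$ contains some $z_n$.

We claim that $w$ is disjoint from $p\sm q$. If not, let $n$ be least with $z_n\in w\cap(p\sm q)$. Then $u_1=U_n$, and $y_n\in w\land d\land(c\to u_1)$. So $\exists(w\land d\land(c\to u_1))$ contains $U_{n+1}$, and $\eta_2$ fails at $z_n$. This proves the claim.

In particular, $z^e\notin w$. By $\eta_1$, some point of $d\sm w$ lies above $z^e$. This point also lies above $z^{1-e}$, so $z^{1-e}\in q\sm(p\cup w)$. Let $n$ be least with $z_n\in q\sm(p\cup w)$. Then $u_2=U_n$. Level $n$ contains no point of $p\sm q$, so $z_n\in\forall(p\to q\lor u_2)$. The points of $U_n$ above $z_n$ are $x$-points, so $z_n\in d\land u_2\to c$. Thus $\eta_3$ fails at $z_n$, a contradiction.
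\end{proof}

\subsection{Nonexistence of an Isomorphism}

A simpler form of the counting in Section~\ref{sec:hl} strengthens the main result of \cite{BCa}. We use three known facts. First, $\logic{MIPC}$ has the finite model property \cite{Ono}. Second, a monadic Heyting algebra $H$ is subdirectly irreducible iff the Heyting algebra $H_0$ is \cite{Bezh}. Third, $\rho$ is a bijection from finite $\logic{MGrz}$-algebras to finite monadic Heyting algebras, up to isomorphism, and it preserves and reflects subdirect irreducibility \cite{BCa,BCb}. We write $\sigma$ for its inverse.

\begin{theorem}\label{thm:monadiciso}
The lattices of logics above $\logic{MIPC}$ and above $\logic{MGrz}$ are not isomorphic.
\end{theorem}

\begin{proof}
On both sides, each finite subdirectly irreducible algebra generates a prime variety. This follows as in Lemma~\ref{lem:primes}, using $\forall\delta$ or $\square\forall\delta$ as the antecedent. By the finite model property and J\'onsson's lemma, every prime variety of monadic Heyting algebras arises in this way.

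For finite subdirectly irreducible $H$, let $n_1(H)$ and $n_2(H)$ be the numbers of primes below $\op{Var}(H)$ and $\op{Var}(\sigma H)$. These count the subdirectly irreducible members of $\op{HS}(H)$ and $\op{HS}(\sigma H)$, up to isomorphism. Since $\rho$ preserves embeddings and surjections, $n_2(H)\leq n_1(H)$.

Every Heyting subalgebra of $H$ that contains $H_0$, or is contained in it, is a subdirectly irreducible monadic subalgebra. Every inclusion of finite Heyting algebras factors into inclusions that each increase the number of join-irreducibles by one \cite{JT}. Hence $n_1(H)$ is at least the number of join-irreducibles of $H$. So for each $h$ there are only finitely many $H$ with $n_1(H)\leq h$.

It suffices to find $H$ with $n_2(H)<n_1(H)$. For then, with $h:=n_2(H)$, the lattice of varieties of $\logic{MGrz}$-algebras has strictly more primes with at most $h$ primes below them than the lattice of varieties of monadic Heyting algebras.

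Examples of this kind go back to \cite{BCa}; here is one. Let $H$ be the upset algebra of the frame $X$ with $o<x<z$ and $o<y<z$, and with $E$-classes $\{o\}$, $\{x\}$, $\{y,z\}$. Then
\[
H':=\{\varnothing,\{x,z\},\{x,y,z\},X\}
\]
is a subdirectly irreducible monadic subalgebra. Its frame is a three-element chain whose two upper points form one $E$-class. No proper generated subframe of $X$ maps onto this frame, since $\{x,y,z\}$ is not a chain. A surjection from $X$ that is bounded for both relations maps classes onto classes. It would therefore send $y$ alone to the middle point and $x$ to the root. This is impossible, as $x\not\leq y$. Hence $\sigma H'\notin\op{HS}(\sigma H)$, and $n_2(H)<n_1(H)$.
\end{proof}

\section{Conclusion and Further Work}\label{sec:conclusion}

For tame operators with open values, the Blok-Esakia isomorphism is given by explicit polynomial-time translations. Without tameness it can fail in every form, and without open values even companions need not exist.

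Three questions remain. First, tameness is a sufficient condition, and we do not claim that it is necessary. The exact criterion in Proposition~\ref{prop:criterion} is harder to check, and a frame-theoretic version would be useful. Second, Theorems~\ref{thm:hl} and~\ref{thm:monadiciso} concern lattices of logics. For Heyting-Lewis rule systems we have shown that $\rho$ is not an isomorphism, but we have not excluded other isomorphisms. Third, we have not optimized the degree of the polynomial in Theorem~\ref{thm:main}, and we do not know whether a translation of linear size exists.

\end{document}
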